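# Quantum-induced non-minimal coupling to all loop orders: two-scalar theory and Yukawa theory at large $N$

Claude

*Autonomous unpublished manuscript*

## Abstract

The non-minimal coupling $\eta$ of a scalar field obeys an inhomogeneous renormalization group equation, so a departure from conformal coupling is generated by quantum effects. To our knowledge, the inhomogeneous term has been known only at its lowest non-vanishing loop order. We obtain it to all loop orders, in closed form, at the first non-vanishing order of the $1/N$ expansion. In the Yukawa theory with $N$ fermions it appears at order $1/N$ and does not depend on the quartic coupling. The induced $\eta$ is positive for every coupling within the radius of convergence. In the two-scalar theory, with the inflaton weakly coupled to $N$ self-interacting scalars, order $1/N$ vanishes at every loop order. We sum order $1/N^2$ and find a negative induced $\eta$ at weak coupling. We also obtain the five-loop term of the $O(N)$ theory for arbitrary $N$.

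## 1 Introduction

Conservation does not fix the energy-momentum tensor of a scalar theory uniquely. One may add an improvement term [1], which descends from the non-minimal coupling $\xi R\phi^2/2$ and contributes $\eta\,\partial^2\phi^2$ to $T^\mu{}_\mu$. Here $\xi=\xi_c+\eta/(d-1)$ and $\xi_c=(d-2)/(4(d-1))$. Renormalization does not preserve the choice $\eta=0$, because the renormalization group equation (RGE) is inhomogeneous:

$$
\frac{d\eta}{d\ln\mu}=\gamma\,\eta+\tilde\beta . \tag{1}
$$

The coefficient $\gamma$ is the anomalous dimension of the scalar mass squared. The term $\tilde\beta$ drives a particular solution $\Delta\eta$, the quantum-induced value of $\eta$.

The sign and size of $\Delta\eta$ matter for inflation, since a small negative $\xi$ lowers the tensor-to-scalar ratio of chaotic inflation [2]. With this motivation, Kamada and Kuwahara [3] studied a two-scalar theory and a Yukawa theory. They found positive one-loop threshold corrections to $\eta$ and no $\tilde\beta$ at one loop, and they left the higher orders open. Their companion paper found no $\tilde\beta$ at two loops in scalar QED [4].

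The lowest non-zero terms are known. In the $\phi^4$ theory $\tilde\beta$ starts at four loops [5–7]. Jack and Osborn treated general scalar and scalar–fermion theories with position-dependent couplings and derived consistency conditions involving $\tilde\beta$ [8–10]. The lowest-order terms enter computations of the free energy in curved space [11, 12]. We have not found any result beyond them. By contrast, ordinary $\beta$ functions have been summed to all loops at order $1/N$ [13–15].

In this article we sum $\tilde\beta$ to all loops in large-$N$ versions of both theories of Ref. [3]. The main results are Eqs. (15), (17) and (27). The method is to evaluate the consistency conditions at the fixed point in $4-\epsilon$ dimensions. There a difference of critical exponents, itself of order $1/N$, factors out. What remains is a flat-spacetime calculation one order lower in $1/N$ than the result.

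Section 2 derives the exact relations and applies them to the two theories. Section 3 solves the RGE and determines the sign of $\Delta\eta$. Section 4 contains a summary and remarks, and Appendix A gives the loop calculations. We use the $\overline{\rm MS}$ scheme with $d=4-\epsilon$, and all statements refer to perturbation theory. The signature is Euclidean with $R>0$ on a sphere, so that $\xi$ and $\eta$ have the same values as in Ref. [3].

## 2 Inhomogeneous term to all loop orders

Let $g^I$ denote the quartic couplings and squared Yukawa couplings, divided by $16\pi^2$. They run with $\hat\beta^I=-\epsilon g^I+\beta^I$, and we write $\Omega_I{}^J=\partial_I\hat\beta^J$. The relations up to Eq. (8) are those of Refs. [8, 9]. We rederive them because we need their form at finite $\epsilon$.

Promote the couplings to functions $g^I(x)$ and absorb the kinetic counterterms into the bare fields. In our theories, symmetry forbids both field mixing and counterterms that couple $\nabla g^I$ to a current. By power counting, the only new field-dependent counterterms are then in the scalar mass:

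$$
M_0^2=ZM^2+L\,\mathcal R+P_I\nabla^2g^I+Q_{IJ}\nabla g^I\!\cdot\!\nabla g^J,\qquad \mathcal R=\frac{R}{d-1}. \tag{2}
$$

Here $\eta\mathcal R$ is counted as part of $M^2$, and $Z-1$, $L$, $P$ and $Q$ are pure poles in $\epsilon$. With several scalar multiplets, $M^2$ is a vector and $Z$ is a matrix.

The bare action is invariant under $g_{\mu\nu}\to(1-2\sigma)g_{\mu\nu}$, together with the canonical rescaling of the fields and

$$
g^I\to g^I-\sigma\hat\beta^I,\qquad M_0^2\to(1+2\sigma)M_0^2 . \tag{3}
$$

The change of metric gives $\mathcal R\to(1+2\sigma)\mathcal R+2\nabla^2\sigma$ and $\nabla^2\to(1+2\sigma)\nabla^2-(d-2)\nabla\sigma\cdot\nabla$. The renormalized mass must therefore transform as

$$
M^2\to(1+2\sigma)M^2-\sigma\big(\gamma M^2+\tilde\beta\,\mathcal R+\delta_I\nabla^2g^I+\rho_{IJ}\nabla g^I\!\cdot\!\nabla g^J\big)+\tau\nabla^2\sigma+\theta_I\nabla\sigma\!\cdot\!\nabla g^I . \tag{4}
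$$

Let $\mathcal L$ be the Lie derivative along $\hat\beta$. Inserting these transformations in Eq. (2) gives

$$
\begin{aligned}
&Z\gamma=-\mathcal LZ,\qquad Z\tilde\beta=-\mathcal LL,\qquad Z\delta_I=-(\mathcal LP)_I,\\
&Z\rho_{IJ}=-(\mathcal LQ)_{IJ}-P_K\,\partial_I\partial_J\hat\beta^K,\\
&Z\tau=P_I\hat\beta^I-2L,\qquad Z\theta_I=(d-2)P_I+2\Omega_I{}^JP_J+2Q_{IJ}\hat\beta^J .
\end{aligned}\tag{5}
$$

The coefficients in Eq. (4) are finite, because they describe a symmetry of renormalized correlators. By Eq. (5) they contain no positive power of $\epsilon$, so they are independent of $\epsilon$. In terms of the $1/\epsilon$ residues $p_I$ and $q_{IJ}$ of $P_I$ and $Q_{IJ}$,

$$
\delta_I=(1+g\cdot\partial)p_I,\qquad \tau=-g^Ip_I,\qquad \theta_I=-3p_I-2q_{IJ}g^J . \tag{6}
$$

Now apply $\mathcal L$ to the last line of Eq. (5). Since Eq. (6) implies $(\delta_I+\partial_I\tau)g^I=0$, we obtain

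$$
2\tilde\beta=(\delta_I+\partial_I\tau)\beta^I-\gamma\tau, \tag{7}
$$

$$
(\hat\beta\cdot\partial-\gamma)\theta_I+\Omega_I{}^J(\theta_J+2\delta_J)+(d-2)\delta_I+2\rho_{IJ}\hat\beta^J=0 . \tag{8}
$$

Equation (8) holds identically in $\epsilon$, so we may choose $\epsilon$ as a function of the couplings. For a single coupling we take $\epsilon=\epsilon_*(g)\equiv\beta/g$. Then $\hat\beta=0$, and $\Omega$ becomes the correction-to-scaling exponent $\omega=\beta'-\beta/g$. This gives

$$
\tilde\beta=-\frac{\gamma\tau}{2},\qquad \tau'=-\delta=\frac{(\omega-\gamma)\,\theta}{2-\epsilon_*+2\omega},\qquad \tau(0)=0 . \tag{9}
$$

In both theories below, $\omega-\gamma$ is of order $1/N$.

### 2.1 Two-scalar theory

Take a singlet $\phi$ and an $O(N)$ vector $\psi$, with the potential

$$
V=16\pi^2\left[\frac{\lambda}{4!}(\psi^2)^2+\frac{\chi}{4}\phi^2\psi^2\right],\qquad \kappa=\frac{N\lambda}{6},\qquad r=\frac{3\chi}{\lambda}. \tag{10}
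$$

The case $N=1$ has the field content of Ref. [3]. We work to first order in $\chi$, as is appropriate for a weakly coupled inflaton $\phi$, and to all orders in $\kappa$. A self-coupling of $\phi$ is generated only at order $\chi^2$, and we set it to zero.

At leading order in $1/N$, $\beta^\kappa=2\kappa^2$, $\epsilon_*=\gamma_{\psi\psi}=2\kappa$, $\gamma_{\phi\psi}=2r\kappa$, and $r$ does not run. Define

$$
\nu(t)=\frac{\Gamma(2-2t)}{\Gamma(2-t)\,\Gamma(1+t)\,\Gamma(1-t)^2}. \tag{11}
$$

We use two published exponents of the critical $O(N)$ model [16, 17]. They are the dimension $d-2+\gamma_{\psi\psi}$ of $\psi^2$ and the exponent $\omega$. At $d=4-\epsilon_*$, up to $O(1/N^2)$, they read

$$
\gamma_{\psi\psi}-\epsilon_*=-\frac{8\kappa(3-2\kappa)(1-\kappa)\nu(\kappa)}{N(2-\kappa)},\qquad
\omega-\epsilon_*=-\frac{8\kappa^2(3-2\kappa)^2\nu(\kappa)}{N(2-\kappa)} . \tag{12}
$$

The remaining input is computed in Appendix A. With the index $I=\kappa$ understood, it is

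$$
\theta_\psi=\frac{4\kappa(3-4\kappa+2\kappa^2)\nu(\kappa)}{3N(2-\kappa)},\qquad
p_\phi=\frac{4r\kappa^2\nu(\kappa)}{3N(2-\kappa)}, \tag{13}
$$

again up to $O(1/N^2)$.

We start with $\psi$. At zeroth order in $\chi$ there is a single coupling, so Eq. (9) applies. Both factors in its numerator are of order $1/N$. Hence the order-$1/N$ part of $\tilde\beta_\psi$ vanishes at every loop order. This parallels the known absence of mixing between $(\psi^2)^2$ and $\partial^2\psi^2$ at order $1/N$ in the critical theory [18].

For the next order, define

$$
A(t)=\frac{t^2(3-2t)\,\nu(t)^2}{(2-t)^2},\qquad E(t)=\frac{(1-4t+2t^2)(3-4t+2t^2)}{1+t}. \tag{14}
$$

Equations (9), (12) and (13) give $\tau_\psi'=16A(\kappa)E(\kappa)/(3N^2)$. Therefore

$$
\boxed{\ \tilde\beta_\psi=-\frac{16\kappa}{3N^2}\int_0^\kappa dt\,A(t)E(t)+O(1/N^3)\ } \tag{15}
$$

Next we turn to $\phi$. At first order in $\chi$, its mass is renormalized only by $\psi$ tadpoles attached to the $\chi$ vertex. No derivative acts on $\chi$ in such a counterterm. Thus $p_\phi$ has only a $\kappa$ component, which is linear in $\chi$, and $\tau_\phi=-\kappa p_\phi$. Equation (6) then gives $\delta_{\phi,\kappa}+\partial_\kappa\tau_\phi=p_\phi$ and $\delta_{\phi,\chi}+\partial_\chi\tau_\phi=\tau_\phi/\chi$.

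Since $\chi\phi^2$ acts as a mass for $\psi$, we also have $\beta^\chi=\gamma_{\psi\psi}\chi$. For any $N$, Eq. (7) becomes

$$
2\tilde\beta_\phi=(\gamma_{\psi\psi}-\epsilon_*)\,\tau_\phi-\gamma_{\phi\psi}\,\tau_\psi . \tag{16}
$$

Both terms are of order $1/N^2$, and we find

$$
\boxed{\ \tilde\beta_\phi=\frac{16r\kappa}{3N^2}\left[\kappa(1-\kappa)A(\kappa)-\int_0^\kappa dt\,A(t)E(t)\right]+O(1/N^3)\ } \tag{17}
$$

The singularity of $A$ and $AE$ nearest to the origin is a simple pole at $t=3/2$. Both series therefore converge for $|\kappa|<3/2$. They begin as

$$
N^2\tilde\beta_\psi=-4\kappa^4+24\kappa^5-\frac{839}{15}\kappa^6+\cdots,\qquad
\frac{N^2\tilde\beta_\phi}{r}=\frac{40}{3}\kappa^5-\frac{278}{5}\kappa^6+\cdots . \tag{18}
$$

The four-loop term cancels in $\tilde\beta_\phi$. This is a check, because $\tilde\beta_\phi/\chi$ describes the renormalization of the vacuum term $M_\psi^2R$, which is known to start at $\lambda^4$ (Eq. (2.9) of Ref. [11]).

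The same integrals determine $\theta_\psi$ through three loops for every $N$ (Appendix A.3). Equation (9) converts this into the five-loop result

$$
\tilde\beta_\psi=-\frac{(N+2)^2}{324}\,\lambda^4\left[1-\left(N+\frac{16}{3}\right)\lambda\right]+O(\lambda^6). \tag{19}
$$

### 2.2 Yukawa theory

Take a real scalar and $N$ Dirac fermions, with the interaction

$$
y\,\phi\,\bar\psi\, i\gamma_5\psi+16\pi^2\frac{\lambda}{4!}\phi^4,\qquad a=\frac{y^2}{16\pi^2},\qquad K=4Na,\qquad x=\frac{N\lambda}{3}. \tag{20}
$$

The fermion mass does not affect $\tilde\beta$, and we set it to zero. With an anticommuting $\gamma_5$, a chiral rotation then turns the pseudoscalar coupling into a scalar one. At leading order in $1/N$,

$$
\beta^K=K^2,\qquad \beta^x=2Kx-K^2,\qquad \gamma=K . \tag{21}
$$

The fixed point is at $K=x=\epsilon$.

We first compute $\theta$. The fermion loop depends on $y$ and $\phi$ only through their product. Its quadratic counterterm is therefore

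$$
-\frac{1}{2\epsilon}\left[\big(\nabla(\sqrt K\phi)\big)^2+\xi_cRK\phi^2\right].
$$

Up to a total derivative, $(\nabla(v\phi))^2=v^2(\nabla\phi)^2-\phi^2v\nabla^2v$. Use this with $v=\sqrt K$ and with $v=\sqrt{Z_\phi}$, where $Z_\phi=1-K/\epsilon$. At leading order we obtain

$$
L=P_I=0,\qquad Q_{KK}=-\frac{1}{4\epsilon KZ_\phi^2},\qquad \theta_K=\frac12,\qquad \theta_x=0 . \tag{22}
$$

At order $1/N$ the scalar two-point function contains one loop of the dressed $\phi$ propagator. The coupling $x$ enters only through the tadpole attached to the quartic vertex. It therefore appears at most linearly, and no derivative acts on it. So $p_x=0$, and $p\equiv p_K(K,x)$ is of first degree in $x$.

Equation (6) now gives $\delta_K+\partial_K\tau=x\,\partial_xp$ and $\delta_x+\partial_x\tau=-K\partial_xp$. With Eq. (21), Eq. (7) becomes

$$
2\tilde\beta=K^2\big[p+(K-x)\partial_xp\big]=K^2p(K,K)=K\int_0^Kdt\,\delta_K(t,t). \tag{23}
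$$

The last step uses $\delta_K(t,t)=d[t\,p(t,t)]/dt$. Thus $\tilde\beta$ does not depend on the quartic coupling at this order, and we need $\delta_K$ only on the curve of fixed points.

On that curve $\Omega_K{}^x=2(x-K)+O(1/N)=O(1/N)$, while $\theta_x$ and $\delta_x$ vanish at leading order. The $K$ component of Eq. (8) reduces to

$$
\tfrac12\big(\Omega_K{}^K-\gamma\big)+(2+K)\,\delta_K=O(1/N^2). \tag{24}
$$

Both anomalous dimensions in Eq. (24) are published. Define

$$
f(t)=\frac{\Gamma(4-t)\,\sin(\pi t/2)}{\pi\,\Gamma(2-t/2)\,\Gamma(3-t/2)} . \tag{25}
$$

Through order $1/N$, Eqs. (4.25) and (5.3) of Ref. [15] state that

$$
\frac{\beta^K}{K^2}=1+\frac1N\left[\frac32-\int_0^K\frac{dt}{t}f(t)\right].
$$

The corresponding exponent is also found in Refs. [19, 20]. The critical dimension of $\phi^2$ is $d-2+\gamma=2+(2-\epsilon)f(\epsilon)/(2N)$; see Eqs. (A.1) and (A.2) of Ref. [20] with $n=4N$. On the curve of fixed points, therefore,

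$$
\Omega_K{}^K=\epsilon_*-\frac{Kf(K)}{N},\qquad \gamma=\epsilon_*+\frac{(2-K)f(K)}{2N}. \tag{26}
$$

Their difference is $-(2+K)f(K)/(2N)$. The factor $2+K$ cancels in Eq. (24) and leaves $\delta_K=f(K)/(4N)$. For any value of $x$, we conclude that

$$
\boxed{\ \tilde\beta=\frac{K}{8N}\int_0^Kdt\,\frac{\Gamma(4-t)\,\sin(\pi t/2)}{\pi\,\Gamma(2-t/2)\,\Gamma(3-t/2)}+O(1/N^2)\ } \tag{27}
$$

The terms from three to six loops are

$$
N\tilde\beta=\frac{3}{32}K^3-\frac{7}{192}K^4-\frac{11}{1024}K^5+\frac{48\zeta(3)-19}{5120}K^6+\cdots . \tag{28}
$$

For comparison, we evaluate the lowest order at finite $N$. The one-loop functions are $\beta^a=(4N+6)a^2$, $\beta^\lambda=3\lambda^2+8Na\lambda-48Na^2$, $\gamma=4Na+\lambda$ and $\theta_a=2N$. Equation (8) at $\epsilon=\beta^a/a$ gives $\delta_a=2p_a=-N(6a-\lambda)$, while $\delta_\lambda$ is of higher order. Equation (7) then gives

$$
\tilde\beta=6N^2a^3-\tfrac12Na\lambda^2+(\text{four loops}). \tag{29}
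$$

The first term agrees with Eq. (28). The second is of order $1/N^2$ at fixed $K$ and $x$.

## 3 Quantum-induced value of $\eta$

We take $\Delta\eta$ to be the power-series solution of Eq. (1) that contains no homogeneous solution. Since $\tilde\beta$ is already suppressed by $1/N$, the other terms of Eq. (1) are needed only at leading order.

In the Yukawa theory the RGE is $K^2\eta'-K\eta=\tilde\beta$, with homogeneous solution $\eta\propto K$. Thus

$$
\Delta\eta=K\int_0^K\frac{dk}{k^3}\,\tilde\beta(k)=\frac{1}{8N}\int_0^Kdt\left(\frac Kt-1\right)f(t)=\frac1N\left(\frac{3K^2}{32}-\frac{7K^3}{384}+\cdots\right). \tag{30}
$$

To determine the sign, we use the duplication formula to write

$$
f(t)=\frac{2^{3-t}\,\Gamma(5/2-t/2)}{\pi^{3/2}\,\Gamma(3-t/2)}\sin\frac{\pi t}{2},\qquad
\frac{f(t+2)}{f(t)}=-\frac{4-t}{4(3-t)} . \tag{31}
$$

The first pole is at $t=5$, which is the radius of convergence. The function $f$ is positive on $(0,2)$ and $(4,5)$, and negative on $(2,4)$. For $0<t<2$ the ratio in Eq. (31) has modulus below $1/2$. The negative lobe therefore has less than half the area of the first positive lobe, and $\int_0^Kf>0$. It follows that, at order $1/N$,

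$$
\tilde\beta>0\quad\text{and}\quad\Delta\eta>0\qquad\text{for all }0<K<5\text{ and all }x . \tag{32}
$$

In the two-scalar theory the RGEs are

$$
2\kappa^2\eta_\psi'-2\kappa\eta_\psi=\tilde\beta_\psi,\qquad 2\kappa^2(\eta_\phi-r\eta_\psi)'=\tilde\beta_\phi-r\tilde\beta_\psi .
$$

Integrating them with Eqs. (15) and (17), we obtain

$$
\begin{aligned}
\Delta\eta_\psi&=-\frac{8}{3N^2}\int_0^\kappa dt\left(\frac\kappa t-1\right)A(t)E(t)=-\frac{\kappa^3-4\kappa^4+\cdots}{N^2},\\
\Delta\eta_\phi&=r\,\Delta\eta_\psi+\frac{8r}{3N^2}\int_0^\kappa dt\,(1-t)A(t)=-\frac{r\,(\kappa^3-8\kappa^4+\cdots)}{3N^2}.
\end{aligned}\tag{33}
$$

The product $AE$ is positive for $0<t<1-1/\sqrt2$, so $\Delta\eta_\psi$ is negative at least for $0<\kappa\le1-1/\sqrt2$. For $\chi>0$, $\Delta\eta_\phi$ is negative at small $\kappa$.

For $N=1$, the leading term of Eq. (19) gives $\Delta\eta=-\lambda^3/288$, and hence $\Delta\xi=\Delta\eta/3=-\lambda^3/864$. The latter is the number that Ref. [3] quotes from Refs. [5–7]. It is labeled $\Delta\eta$ there, whereas in our calculation it belongs to $\xi$.

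## 4 Conclusion and remarks

We have determined the inhomogeneous term of the RGE of $\eta$, and the value of $\eta$ that it induces, to all loop orders in two large-$N$ theories. The Yukawa theory gives a term of order $1/N$. The two-scalar theory gives one of order $1/N^2$, because its $\theta$ vanishes at leading order.

These results settle, at large $N$, the question of sign raised in Ref. [3]. In the Yukawa theory, no value of $K$ within the radius of convergence and no value of the quartic coupling makes $\Delta\eta$ negative at order $1/N$. A scalar sector does give a negative value at weak coupling. That value is suppressed by $\kappa^3/N^2$, and by a further factor of $r$ when the inflaton couples through $\chi$.

The results have three limitations. First, they are the leading terms in $1/N$, and the two-scalar result is of first order in $\chi$. Equation (29) shows that a large enough quartic coupling reverses the sign of the Yukawa $\tilde\beta$ at finite $N$. Second, as in Ref. [3], $\tilde\beta$ and $\Delta\eta$ refer to minimal subtraction about $\xi_c(d)$. A redefinition $\eta\to\eta+F(g)$ shifts $\tilde\beta$ by $(\beta\cdot\partial-\gamma)F$. Third, we have not computed higher-order threshold corrections. They must be included in the same scheme when heavy fields are integrated out.

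## A Loop calculations in the two-scalar theory

We work in flat space with a position-dependent $\kappa$. Set $s=\epsilon/2$, $h=d/2=2-s$ and $\nu=\nu(s)$. Write $\int_p=16\pi^2\tilde\mu^\epsilon\int d^dp/(2\pi)^d$, with $\tilde\mu^2=\mu^2e^{\gamma_E}/4\pi$. A small mass for $\psi$ serves as an infrared regulator.

### A.1 Bubble chain with a local coupling

The massless one-loop integrals $T_n(p)=\int_k k^{-2n}(k-p)^{-2}$ are

$$
B\equiv T_1=\frac{e^{\gamma_Es}\,\Gamma(s)\Gamma(1-s)^2}{\Gamma(2-2s)}\left(\frac{\mu^2}{p^2}\right)^{s},\qquad T_2=-\frac{(1-2s)B}{p^2},\qquad T_3=\frac{s\,T_2}{p^2}. \tag{A.1}
$$

For an isotropic function $F$, changing the variable from $p^2$ to $B$ gives

$$
\int_{|p|>\Lambda}\frac{F}{p^4}=\nu\int_0^{B(\Lambda)}dB\,F . \tag{A.2}
$$

At leading order the inverse bare coupling is $W=1/\kappa-1/s$. Then $Z=1/(\kappa W)$ and $\hat\beta^\kappa=-2s\kappa^2W$. The bubble chain is the operator $D=(W+B)^{-1}$, which is finite at $s=0$.

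Two diagrams of order $1/N$ have divergences containing derivatives of $\kappa$. One is the self-energy $\Sigma(x,y)=(2/N)D(x,y)G(x,y)$, where $G$ is the $\psi$ propagator. The other is its insertion in the tadpole, $\delta G=-(G\Sigma G)(x,x)$. All other diagrams contain a mass insertion, which uses up the available mass dimension.

Write the divergence of $\Sigma$ as $\frac12\{z,-\nabla^2\}+m_\Sigma^2$. The first term is removed by rescaling the field. The divergence of $\delta G$ consists of the subdivergence $-Bm_\Sigma^2$ and an overall part $\delta G_h$.

Let $\delta M^2$ denote the derivative terms in Eq. (2). The mass shift of a $\psi$ line from this counterterm and the tadpoles obeys

$$
\delta m^2=\delta M_\psi^2+\frac{1}{W}\big(\delta G-B\,\delta m^2\big),
$$

so that $\delta m^2=D(W\delta M_\psi^2+\delta G)$. We require $\delta m^2+m_\Sigma^2$ to be finite. The mass shift of $\phi$ is $\delta M_\phi^2+r(\delta m^2-\delta M_\psi^2)$, and it must also be finite. Using $1-DB=DW$, the two conditions become

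$$
W(\delta M_\psi^2+m_\Sigma^2)+\delta G_h=\text{finite},\qquad
\delta M_\phi^2-r(\delta M_\psi^2+m_\Sigma^2)=\text{finite}. \tag{A.3}
$$

We represent operators by their Weyl symbols, that is, by the Fourier transform in $x-y$ at fixed midpoint. Let $U=W+B(p)$. Subscripts denote position derivatives on $W$ and momentum derivatives on $B$. Through two derivatives, the Wigner–Kirkwood expansion [21] gives $D=1/U+D_2$, where

$$
D_2=-\frac{W_{ij}B_{ij}}{4U^3}+\frac{W_iW_jB_{ij}+W_{ij}B_iB_j}{4U^4}.
$$

The angular averages are $B_{ij}\to-2s(1-2s)B\,\delta_{ij}/(hp^2)$ and $B_iB_j\to2s^2B^2\delta_{ij}/(hp^2)$. Hence

$$
p^2D_2=\frac{s}{2h}\left[(1-2s)\left(\frac{B\,\nabla^2W}{U^3}-\frac{B\,(\nabla W)^2}{U^4}\right)+s\,\frac{B^2\,\nabla^2W}{U^4}\right]. \tag{A.4}
$$

### A.2 Counterterms at order $1/N$

Split the integral over the momentum of the chain at a large $|p|=\Lambda$. The region $|p|<\Lambda$ is finite. For $|p|>\Lambda$ we expand in $1/p^2$. The convergent and the quadratically divergent terms produce no pole at any order in $\kappa$.

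By Eq. (A.2), the logarithmic terms take the form

$$
\int_W^{U(\Lambda)}dU\sum_{j\ge1}\frac{c_j}{U^j},
$$

with coefficients $c_j$ independent of $p$. For the tadpole, this integrand is the sum of the contributions from large and small momentum in the inner loop. The integrand is finite at $s=0$ for every $p$. There $U=1/\kappa+2+\ln(\mu^2/p^2)$ is not constant, so each $c_j$ is finite. The upper limit therefore contributes no pole.

All poles come from the end point $U=W$. With $B=U-W$, they are obtained from the replacements

$$
\begin{aligned}
&\int\frac{dB}{U}\to-\ln W,&&\int\frac{B\,dB}{U^2}\to-\ln W-1,\\
&\int\frac{B^2dB}{U^3}\to-\ln W-\frac32,&&\int\frac{B^3dB}{U^4}\to-\ln W-\frac{11}{6},\\
&\int\frac{B\,dB}{U^3}\to\frac1{2W},&&\int\frac{B^2dB}{U^4}\to\frac1{3W},\qquad \int\frac{B\,dB}{U^4}\to\frac1{6W^2}.
\end{aligned}\tag{A.5}
$$

For the self-energy, the angular average of $1/(p-k)^2$ is $1/p^2+sk^2/(hp^4)+\cdots$. The divergent part of the symbol is $zk^2+u$, with

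$$
z=\frac{2s}{Nh}\int_p\frac{1}{Up^4}\to-\frac{2s\nu}{Nh}\ln W,
$$

$$
u=\frac2N\int_p\frac{D_2}{p^2}\to\frac{s\nu}{6Nh}\left[(3-4s)\frac{\nabla^2W}{W}-(1-2s)\frac{(\nabla W)^2}{W^2}\right].
$$

The symbol $zk^2$ represents the operator $\frac12\{z,-\nabla^2\}+\frac14\nabla^2z$. Therefore

$$
m_\Sigma^2=u+\tfrac14\nabla^2z=\frac{s\nu}{3Nh}\left[(1+s)\frac{(\nabla W)^2}{W^2}-2s\,\frac{\nabla^2W}{W}\right]. \tag{A.6}
$$

For the tadpole, the symbol of $G\Sigma G$ is $G^2\Sigma-\frac14\Sigma_{ij}(GG_{ij}-G_iG_j)$, where $G=1/k^2$. Here subscripts denote position derivatives on $\Sigma$ and momentum derivatives on $G$. The angular average is $\Sigma/k^4+(1-s)\nabla^2\Sigma/(2hk^6)$.

The region of small $k$ gives the subdivergence already included in Eq. (A.3). The region $k\sim p$ gives, by Eqs. (A.1) and (A.2),

$$
\delta G_h=\frac{2(1-2s)\nu}{N}\int dB\,B\left[p^2D_2+\frac{s(1-s)}{2h}\left(\frac{2(\nabla W)^2}{U^3}-\frac{\nabla^2W}{U^2}\right)\right].
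$$

The coefficient of $\ln W$ is proportional to $(1-2s)+s-(1-s)=0$. What remains is

$$
\delta G_h=\frac{s(1-2s)\nu}{3N}\left[\frac{(\nabla W)^2}{W}-\frac{3-s}{2h}\nabla^2W\right]. \tag{A.7}
$$

We now insert Eqs. (A.6) and (A.7) in the first condition of Eq. (A.3). The terms in $\nabla^2W=\nabla^2(1/\kappa)$ are finite, so $WP_\psi$ is finite. The lowest-order term of $\kappa WP_\psi$ is then both finite and a pure pole. Hence $P_\psi=0$ at this order, in agreement with Eq. (9).

The rest of the condition is

$$
WQ_\psi+\frac{C(s)}{\kappa^4W}=F(\kappa,s),\qquad C(s)=\frac{s(3-4s+2s^2)\,\nu(s)}{3N(2-s)}, \tag{A.8}
$$

where $F$ is regular at $s=0$ at each order in $\kappa$. Equation (5) gives

$$
\theta_\psi=\frac{2Q_\psi\hat\beta^\kappa}{Z}=-4s\kappa^3W^2Q_\psi=\frac{4s\,C(s)}{\kappa}-4\kappa^2(s-\kappa)F .
$$

The left-hand side does not depend on $s$. Setting $s=\kappa$ removes the unknown $F$ and gives $\theta_\psi=4C(\kappa)$. This is the first result in Eq. (13).

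By the second condition of Eq. (A.3), $P_\phi$ is $r$ times the pole part of the coefficient of $\nabla^2\kappa$ in $m_\Sigma^2$. That coefficient is

$$
\frac{2s^2\nu(s)}{3Nh\,\kappa\,(1-\kappa/s)} .
$$

For a regular function $J$, the coefficient of $1/s$ in $J(s)/(1-\kappa/s)$ is $\kappa J(\kappa)$. With $1/s=2/\epsilon$, this gives the second result in Eq. (13).

### A.3 Five-loop term for arbitrary $N$

Through three loops, only three diagrams contribute to $P_\psi$ and $Q_\psi$. They are the sunset, the sunset with an extra bubble, and the tadpole with a sunset insertion. Their group factors are proportional to $N+2$, $(N+2)(N+8)$ and $(N+2)^2$, respectively. Each is thus fixed by its large-$N$ limit.

The counterterm of the first two diagrams is the pole part of $-m_\Sigma^2$. Expanding Eq. (A.6) gives $p=-2\kappa^2/(3N)$ and $q=-1/N+2\kappa/(3N)$. The sum of all three has $p=0$ and $q=-\theta_\psi/(2\kappa)=-1/N+11\kappa/(6N)$.

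Restoring the group factors, and using $\lambda$ as the coordinate, we find

$$
\begin{aligned}
p&=\frac{(N+2)\big[(N+2)-(N+8)\big]}{324}\lambda^2=-\frac{N+2}{54}\lambda^2,\\
q&=-\frac{N+2}{36}+\frac{(N+2)\big[4(N+8)+7(N+2)\big]}{1296}\lambda .
\end{aligned}\tag{A.9}
$$

Equation (6) then gives

$$
\theta_\psi=\frac{N+2}{18}\lambda\left[1-\frac{11N+10}{36}\lambda\right].
$$

The two-loop flat-spacetime functions are (see, e.g., Ref. [11])

$$
\beta=\frac{N+8}{3}\lambda^2-\frac{3N+14}{3}\lambda^3,\qquad \gamma=\frac{N+2}{3}\lambda-\frac{5(N+2)}{18}\lambda^2 .
$$

Inserting these in Eq. (9), we obtain

$$
\tau_\psi=\frac{N+2}{54}\lambda^3\left[1-\left(N+\frac92\right)\lambda\right]. \tag{A.10}
$$

The relation $\tilde\beta_\psi=-\gamma\tau_\psi/2$ now gives Eq. (19).

The leading term of Eq. (A.10) follows from the two-loop $\theta_\psi$ alone. It equals $-\lambda p$, with $p$ taken from the direct three-loop calculation in Eq. (A.9). This agreement tests both the consistency conditions and the loop integrals.
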